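\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{Bi-Lipschitz Expansion of Measurable Sets via Convex Envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Basu, Sidoravicius and Sly proved that a subset of the unit square of measure $\gamma$ can be expanded to measure at least $1-\gamma'$ by a map which fixes the boundary and whose bi-Lipschitz constant depends only on $\gamma$ and $\gamma'$. We give a short elementary proof, in which the map comes from the convex envelope of one solution of Poisson's equation. The proof works in every dimension and gives a constant quadratic in $1/\min\{\gamma,\gamma'\}$.
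\end{abstract}

\section{Introduction}
This paper concerns a deterministic theorem which Basu, Sidoravicius and Sly \cite{BSS} proved for use in their study of rough isometries between planar Poisson processes. To match two such processes one wants to shrink the regions that contain no points, and nothing can be assumed about the shape of those regions. Their theorem says that shape is no obstacle: any set of positive measure can be made to fill nearly all of the square, without moving the boundary, at a cost in distortion that depends only on the measures involved.

The proof in \cite{BSS} composes maps over many dyadic scales, and most of the work goes into controlling the derivative of the composition. Here the map is built in one step. Its Lipschitz bound comes from the fact that a positive semidefinite matrix is bounded by its trace.

\subsection{Statement of the Results}
Let $d\geq 1$ and write $\lambda$ for Lebesgue measure on $\R^d$. It is convenient to centre the unit cube at the origin, so we put $Q=[-\frac12,\frac12]^d$. The case $d=2$ of the following theorem gives the main result of \cite{BSS}, Theorem 1 there.

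\begin{maintheorem}
\label{t:main}
Let $\gamma,\gamma'\in(0,1)$, and set $M=3d/\min\{\gamma,\gamma'\}$ and $C_0=C_0(\gamma,\gamma')=5\sqrt d\,M^2$. Every measurable $A\subseteq Q$ with $\lambda(A)\geq\gamma$ admits a bijection $\phi_0:Q\to Q$ such that
\begin{enumerate}
\item $C_0^{-1}|x-y|\leq|\phi_0(x)-\phi_0(y)|\leq C_0|x-y|$ for all $x,y\in Q$.
\item $\phi_0(x)=x$ for all $x\in\partial Q$.
\item $\lambda(\phi_0(A))\geq 1-\gamma'$.
\end{enumerate}
\end{maintheorem}

In \cite{BSS} the planar theorem is obtained by iterating a statement about maps of small distortion, Theorem 3 there. We do not need that statement, but it turns out to be a quick consequence of Theorem \ref{t:main}.

\begin{maintheorem}
\label{t:small}
Let $d=2$, $0<\gamma<1-\gamma'<1$ and $\eta>0$. There is $\varepsilon=\varepsilon(\gamma,\gamma',\eta)>0$ such that every measurable $A\subseteq Q$ with $\gamma\leq\lambda(A)\leq1-\gamma'$ admits a $(1+\eta)$-bi-Lipschitz bijection $\phi:Q\to Q$ which fixes $\partial Q$ pointwise and satisfies $\lambda(\phi(A))\geq\lambda(A)+\varepsilon$.
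\end{maintheorem}

The key to Theorem \ref{t:main} is a version in which the map need not be injective and boundary points may slide along their faces.

\begin{maintheorem}
\label{t:key}
Let $G$ be an open subset of the interior of $Q$, and let $M$ be a number with $M\lambda(G)>d$. Then there is a convex $C^1$ function $\Gamma:\R^d\to\R$ whose gradient $T=(T_1,\ldots,T_d)$ has the following properties.
\begin{enumerate}
\item $T$ is $M$-Lipschitz.
\item $T_i(x)=x_i$ whenever $x\in\R^d$ and $x_i=\pm\frac12$.
\item $T(G)\supseteq Q$.
\end{enumerate}
\end{maintheorem}

\subsection{Related Works}
The argument of \cite{BSS} rests on second derivative estimates for an explicit family of planar maps, a matrix-valued martingale, several stopping times and Freedman's inequality. Its authors expected that it could be adapted to higher dimensions. Independently, Fischer and Kneuss \cite{FK} proved a stretching theorem for planar sets of small measure, using a covering theorem of Alberti, Cs\"ornyei and Preiss. They first construct a map that preserves the boundary as a set, and then correct it by interpolation in a boundary layer. We follow the same plan. One cannot simply prescribe the Jacobian, since by Burago and Kleiner \cite{BK} and McMullen \cite{McM} there are densities, bounded above and away from zero, which are not Jacobians of bi-Lipschitz maps.

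The closest work to Theorem \ref{t:key} is G\'asp\'ar's recent solution \cite{Gaspar} of Laczkovich's problem: every set of positive measure in $\R^d$ can be mapped onto a cube by a Lipschitz map. (The planar case is due to Preiss; see also Matou\v{s}ek \cite{Mat}.) G\'asp\'ar shows, with quantitative bounds, that the image of the set under a suitable proximal map contains a ball. Proximal maps are Lipschitz gradients of convex functions, so the use of this class of maps to expand a set is already in \cite{Gaspar}, and Theorem \ref{t:key} is a variant of that result with a boundary condition. The proof in \cite{Gaspar} goes through the theory of generalized strips and Brouwer's fixed point theorem, and that paper does not treat bi-Lipschitz maps. We use none of its results; in fact we obtain a short second solution of Laczkovich's problem (Remark \ref{r:lacz}).

The ideas in our proof of Theorem \ref{t:key} are classical in the theory of elliptic equations. Covering a set by the gradient image of a contact set is the Alexandrov--Bakelman--Pucci method, which Cabr\'e \cite{Cabre} applied to a Neumann problem to prove the isoperimetric inequality. That convex envelopes of supersolutions are supersolutions, and have Lipschitz gradients, is known in much greater generality \cite{ALL,BFM,CC}; we prove the easy case we need. Poisson's equation is also the starting point of the work of Dacorogna and Moser \cite{DM} on smooth Jacobians. Our contribution is to observe that these ideas together yield the expansion theorem.

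\subsection{Proofs of Theorem \ref{t:main} and Theorem \ref{t:small}}
We first deduce Theorem \ref{t:main} from Theorem \ref{t:key}. We use the standard fact that if $E\subseteq\R^d$ is measurable and $f:E\to\R^d$ is $L$-Lipschitz, then $f(E)$ is measurable and
\begin{equation}
\label{e:vol}
\lambda(f(E))\leq L^d\lambda(E).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:main}]
Put $\delta=1/M$ and $a=1-\delta$, so that $\gamma,\gamma'\geq3d\delta$. Let $B$ be the set of interior points $x$ of $Q$ with $ax\in A$. Then
$$\lambda(B)\geq\lambda(A\cap aQ)\geq\gamma-d\delta>d/M.$$
Choose an open set $G\supseteq B$ in the interior of $Q$ with $\lambda(G\setminus B)\leq\delta^{d+1}$, and let $T=\nabla\Gamma$ be given by Theorem \ref{t:key}. By \eqref{e:vol},
\begin{equation}
\label{e:TB}
\lambda(T(B))\geq\lambda(T(G))-M^d\lambda(G\setminus B)\geq a.
\end{equation}

{\bf Step 1: Making the map bijective.} For $0\leq t\leq a$ consider the $M$-Lipschitz map $P_t=(1-t)\,\id+tT$. Convexity of $\Gamma$ gives $(T(x)-T(y))\cdot(x-y)\geq0$. Expanding $|P_t(x)-P_t(y)|^2$, we get
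\begin{equation}
\label{e:lower}
|P_t(x)-P_t(y)|\geq\max\{\delta|x-y|,\ t|T(x)-T(y)|\}.
\end{equation}
Every $p\in\R^d$ is the value of $P_t$ at a minimum point of the coercive function $\frac{1-t}{2}|x|^2+t\Gamma(x)-p\cdot x$. So $P_t$ is a bijection of $\R^d$.

As a function of $x_i$, the coordinate $T_i(x)$ is nondecreasing and fixes $\pm\frac12$. Hence $T(Q)\subseteq Q$. Likewise the $i$-th coordinate of $P_t(x)$ is strictly increasing in $x_i$ and fixes $\pm\frac12$. Hence $P_t$ maps each of the interior, the boundary and the complement of $Q$ into itself, and therefore onto itself.

{\bf Step 2: Fixing the boundary.} We use a scaled copy of $P_a$ on $aQ$, and let $t$ decrease to $0$ across $Q\setminus aQ$. For $a\leq r\leq1$ set $w(r)=a^2M(1-r)$, so that $w(r)/r$ decreases from $a$ to $0$. With $V=T-\id$, define
$$F_r(x)=rP_{w(r)/r}(x/r)=x+w(r)V(x/r).$$
Our map is
$$\phi_0(x)=F_{\rho(x)}(x),\qquad\text{where}\quad\rho(x)=\max\{a,2|x_1|,\ldots,2|x_d|\},\quad x\in Q.$$
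The level set $\{\rho=r\}$ is $aQ$ if $r=a$, and $\partial(rQ)$ if $a<r\leq1$. By Step 1, $F_r$ maps it bijectively onto itself. Thus $\phi_0$ is a bijection of $Q$ and $\rho\circ\phi_0=\rho$. Since $F_1=\id$, it fixes $\partial Q$ pointwise.

Let $x,y\in Q$, labelled so that $r=\rho(x)\geq s=\rho(y)$. The points $y/r$ and $y/s$ lie in $Q$, and their distance is at most $\sqrt d\,(r-s)/(2a)$. On $Q$ the map $V$ is $(M+1)$-Lipschitz and $|V|\leq\sqrt d$. Also $0\leq w\leq1$ and $|w'|\leq M$. Therefore, as $M\geq3$,
$$|F_r(y)-F_s(y)|\leq\Big(M+\frac{M+1}{2a}\Big)\sqrt d\,(r-s)\leq2\sqrt d\,M(r-s).$$
Since $\rho$ is $2$-Lipschitz and $\rho\circ\phi_0=\rho$, we have both $r-s\leq2|x-y|$ and $r-s\leq2|\phi_0(x)-\phi_0(y)|$. Together with the bounds of Step 1, which are unchanged by scaling, this gives
\begin{gather*}
|\phi_0(x)-\phi_0(y)|\leq|F_r(x)-F_r(y)|+|F_r(y)-F_s(y)|\leq(M+4\sqrt d\,M)|x-y|,\\
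\delta|x-y|\leq|F_r(x)-F_r(y)|\leq(1+4\sqrt d\,M)|\phi_0(x)-\phi_0(y)|.
\end{gather*}
So $\phi_0$ is $C_0$-bi-Lipschitz.

{\bf Step 3: The measure of the image.} For $x\in Q$ we have $\phi_0(ax)=aP_a(x)$. By \eqref{e:lower}, the map $\phi_0(ax)\mapsto T(x)$ is $a^{-2}$-Lipschitz, and it sends $\phi_0(aB)$ onto $T(B)$. Since $aB\subseteq A$, \eqref{e:vol} and \eqref{e:TB} yield
\[
\lambda(\phi_0(A))\geq a^{2d}\lambda(T(B))\geq(1-\delta)^{2d+1}\geq1-3d\delta\geq1-\gamma'.\qedhere
\]
\end{proof}

Theorem \ref{t:small} is not used elsewhere in the paper. For its proof we need the area formula \cite[Section 3.3]{EG}: if $f:\R^d\to\R^d$ is Lipschitz and injective, then $\lambda(f(E))=\int_E|\det Df|$ for all measurable $E$.

\begin{proof}[Proof of Theorem \ref{t:small}]
Take $\phi_0$ from Theorem \ref{t:main} with parameters $\gamma$ and $\gamma'/2$, and extend it by the identity outside $Q$. Then $v=\phi_0-\id$ is $L$-Lipschitz on $\R^2$, where $L=C_0(\gamma,\gamma'/2)+1$. Put $h=\eta/((1+\eta)L)<1$. For $|t|\leq h$ the map $\psi_t=\id+tv$ is $(1+\eta)$-bi-Lipschitz, has positive Jacobian almost everywhere, and is onto $\R^2$ by the contraction principle. It fixes all points outside the interior of $Q$, so it restricts to a bijection of $Q$. For these $t$ and measurable $E\subseteq Q$,
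$$\lambda(\psi_t(E))=q_E(t):=\int_E\det(I+tDv),$$
and $q_E$ is a polynomial of degree at most two.

The polynomial $q_Q$ equals $1$ on $[-h,h]$, hence also at $t=1$. Thus $\int_Q\det D\phi_0=1=\int_Q|\det D\phi_0|$, and so $\det D\phi_0\geq0$ almost everywhere. It follows that $q_A(1)=\lambda(\phi_0(A))\geq\lambda(A)+\gamma'/2$. In other words, $q_A(t)=\lambda(A)+\alpha t+\beta t^2$ with $\alpha+\beta\geq\gamma'/2$. Choose $t=\pm h$ with $\alpha t\geq0$, and let $\phi=\psi_t$. Then
\[
\lambda(\phi(A))-\lambda(A)=|\alpha|h+\beta h^2\geq(\alpha+\beta)h^2\geq\gamma'h^2/2=:\varepsilon.\qedhere
\]
\end{proof}

\subsection{An Overview of the Proof of Theorem \ref{t:key}}
In \S~\ref{s:stretch} we add a periodic function to $|x|^2/2$ to obtain a function $U$ whose Laplacian is at most $M$ everywhere and is negative on $Q\setminus G$. This gives no bound on the individual second derivatives of $U$. However, the upper bound on the Laplacian passes to the convex envelope $\Gamma$ of $U$, and for a convex function it controls the whole Hessian. In \S~\ref{s:final} we show that for each $p\in Q$ an affine function of slope $p$ touches $U$ from below at a point of $Q$. There $\Delta U\geq0$, so the point lies in $G$, and $\nabla\Gamma$ sends it to $p$.

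\medskip
{\bf A word about notation.} Below, $G$ and $M$ are as in Theorem \ref{t:key}. We write $S_rf(x)$ for the mean of $f$ over the sphere of radius $r$ centred at $x$. A function on $\R^d$ is called \emph{symmetric} if it is invariant under reflection in each of the $2d$ hyperplanes $\{x_i=\pm\frac12\}$. Such a function has period $2$ in each variable, and every function on $Q$ has a unique symmetric extension.

\section{The Stretching Function}
\label{s:stretch}

\subsection{Construction of $\Gamma$}
Since $M\lambda(G)>d$, there is a smooth function $g$ on $Q$, with compact support in $G$, such that $0\leq g\leq M$ and $m:=\int_Qg>d$. Its symmetric extension, also called $g$, is smooth because $g$ vanishes near $\partial Q$. So $g(x)=\sum_{k\in\Z^d}c_ke^{\mathrm{i}\pi k\cdot x}$ with rapidly decreasing coefficients and $c_0=m$. The function
$$u(x)=-\sum_{k\neq0}\frac{c_k}{\pi^2|k|^2}\,e^{\mathrm{i}\pi k\cdot x}$$
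is the unique smooth $2\Z^d$-periodic solution of $\Delta u=g-m$ with mean zero. By uniqueness it is real and symmetric. Set $U(x)=\frac12|x|^2+u(x)$. Then
\begin{equation}
\label{e:lap}
\Delta U=d+g-m<g\leq M\qquad\text{on }\R^d.
\end{equation}
Let $\Gamma$ be the convex envelope of $U$, that is, the supremum of all convex functions on $\R^d$ which are at most $U$. It is convex, and it is finite because $\min u\leq\Gamma\leq U$. In particular it is locally Lipschitz.

\subsection{Smoothness of $\Gamma$}
\begin{lemma}
\label{l:smooth}
The function $\Gamma$ is $C^1$, and $\nabla\Gamma$ is $M$-Lipschitz.
\end{lemma}

\begin{proof}
By \eqref{e:lap}, $U-\frac{M}{2d}|x|^2$ is superharmonic, so $S_rU\leq U+\frac{M}{2d}r^2$ for all $r>0$. The function $S_r\Gamma$ is convex, being an average of translates of $\Gamma$, and $S_r\Gamma\leq S_rU$. Thus $S_r\Gamma-\frac{M}{2d}r^2$ is a convex function which is at most $U$. By the definition of $\Gamma$,
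\begin{equation}
\label{e:mean}
S_r\Gamma\leq\Gamma+\frac{M}{2d}r^2.
\end{equation}

Let $\Gamma_n$ be the convolution of $\Gamma$ with a smooth probability density supported in $\{|x|\leq1/n\}$. Then $\Gamma_n$ is smooth and convex, and it also satisfies \eqref{e:mean}. By Taylor's formula, $S_r\Gamma_n=\Gamma_n+\frac{r^2}{2d}\Delta\Gamma_n+o(r^2)$ as $r\to0$, so $\Delta\Gamma_n\leq M$. The eigenvalues of the Hessian of $\Gamma_n$ are nonnegative and their sum is at most $M$, so they all lie in $[0,M]$. Hence $\nabla\Gamma_n$ is $M$-Lipschitz.

Since $\Gamma$ is locally Lipschitz, $\Gamma_n\to\Gamma$ locally uniformly and the maps $\nabla\Gamma_n$ are locally uniformly bounded. By the Arzel\`a--Ascoli theorem a subsequence of them converges locally uniformly. The limit is $M$-Lipschitz and is the gradient of $\Gamma$.
\end{proof}

\section{Proof of Theorem \ref{t:key}}
\label{s:final}

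\begin{proof}[Proof of Theorem \ref{t:key}]
Let $T=\nabla\Gamma$. Property 1 is Lemma \ref{l:smooth}.

For property 2, let $\sigma$ be the reflection in $\{x_i=b\}$, where $b=\pm\frac12$. As $u$ is symmetric, $U(\sigma x)=U(x)+2b(b-x_i)$. Taking the convex envelope commutes with composing with $\sigma$ and with adding an affine function, so
$$\Gamma(\sigma x)=\Gamma(x)+2b(b-x_i).$$
Differentiating in $x_i$ at a point with $x_i=b$ gives $-T_i(x)=T_i(x)-2b$, that is, $T_i(x)=b$.

For property 3, fix $p\in Q$ and consider
$$W(x)=u(x)+\tfrac12|x-p|^2=U(x)-p\cdot x+\tfrac12|p|^2.$$
Since $u$ is bounded, $W$ attains its minimum over $\R^d$. Let $z$ be a minimum point nearest to the origin. Then $z\in Q$. Indeed, if $z_i>\frac12$, then reflecting $z$ in $\{x_i=\frac12\}$ preserves $u(z)$, does not increase $|z-p|$, and strictly decreases $|z|$, which is impossible. The case $z_i<-\frac12$ is the same.

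At the minimum point we have $\Delta U(z)=\Delta W(z)\geq0$, so $g(z)>0$ by \eqref{e:lap}. Therefore $z\in G$. The inequality $W\geq W(z)$ says that the affine function $\ell(x)=U(z)+p\cdot(x-z)$ is at most $U$. Hence $\ell\leq\Gamma\leq U$, with equality at $z$. So $\Gamma-\ell$ has a minimum at $z$, and $T(z)=p$.
\end{proof}

\begin{remark}
\label{r:lacz}
Theorem \ref{t:key} also gives G\'asp\'ar's answer to Laczkovich's question. By inner regularity and scaling it suffices to consider a compact set $K$ of positive measure in the interior of $Q$. For large $n$, apply Theorem \ref{t:key} to the open $1/n$-neighbourhood of $K$, with a fixed $M>d/\lambda(K)$. The resulting maps are $M$-Lipschitz and send $Q$ into $Q$, so a subsequence converges uniformly on $Q$. By compactness of $K$, the limit maps $K$ onto $Q$.
\end{remark}

\end{document}
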